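\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Cusps, cones, boundaries and the canonical curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cusp of a hyperbolic surface determines a norm on the tangent line at the puncture. S.~Wolpert showed that its connection vanishes on harmonic Beltrami differentials and that its Chern form is a multiple of the Takhtajan-Zograf form. Cone points and geodesic boundaries determine norms in the same way, once half-infinite cylinders are attached to the boundaries. The connection and Chern form are computed for all cone angles, all boundary lengths and every combination of ends. The Chern form is the derivative of the Weil-Petersson form in the squared boundary length. It is positive for cone angles below $2\pi$, and for boundary lengths at most $1$. Positivity fails just beyond angle $2\pi$, and at length $4$. Applications are a K\"ahler structure for the Weil-Petersson form of bordered surfaces, an exact pointwise version of M.~Mirzakhani's formula for that form, and the existence in large genus of directions of positive curvature for the Takhtajan-Zograf metric.
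\end{abstract}

\section{Comparing ends}

Cusps, cone points and geodesic boundaries are placed in one analytic family of ends. Each end carries a norm for the tangent line at its puncture, and the norms of nearby ends are compared.

Let $X$ be a compact Riemann surface of genus $g$ and $R=X-\{p_1,\dots,p_n\}$, with $n\ge1$ and $2g-2+n>0$. Let $\mathcal T=\mathcal T_{g,n}$ be Teichm\"uller space with its usual complex structure. Its cotangent space $Q(R)$ consists of the holomorphic quadratic differentials with at most simple poles at the punctures. The cotangent lines at $p_j$ form a line bundle $\psi_j$ over $\mathcal T$.

For real $\tau$ put
\[
S(t)=S_\tau(t)=\frac{\sin\sqrt\tau\,t}{\sqrt\tau},\qquad C=\frac{S'}{S},\qquad Z=-2\,\partial_\tau\log |S|=\frac{1-tC}{\tau}.
\]
The function $S$ is entire in $\tau$. For $\tau=0$ we have $S=t$ and $Z=t^2/3$. Differentiation gives
\begin{equation}\label{wr}
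C'=-S^{-2},\qquad CZ'-C'Z=1.
\end{equation}
On a punctured disc write $z=e^{-\zeta}$ and $\zeta=t+i\vartheta$. The metric
\begin{equation}\label{model}
ds^2=S_\tau(t)^{-2}|d\zeta|^2
\end{equation}
has curvature $-1$ where $S\ne0$. For $\tau=0$ it is a cusp. For $\tau=-(\theta/2\pi)^2$ it is a cone of angle $\theta$. For $\tau=(b/2\pi)^2$ the circle $t=t_*=\pi/(2\sqrt\tau)$ is a geodesic of length $b$. Set $t_*=\infty$ for $\tau\le0$. In every case $S$ and $C$ are positive on $(0,t_*)$.

\begin{definition}
A hyperbolic structure of type $\tau\in\mathbb R^n$ on $R$ is a conformal metric $\rho|dz|^2$ with the following properties. There are disjoint closed coordinate discs $U_i=\{|z_i|\le e^{-t_i}\}$ centered at $p_i$, with $0<t_i<t_*(\tau_i)$, on which the metric is (\ref{model}) with parameter $\tau_i$. Near $\Sigma=X-\bigcup\operatorname{int}U_i$ the metric is smooth with curvature $-1$. The canonical norm at $p_i$ is defined by $\|\partial/\partial z_i\|_{i,\tau}=1$.
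\end{definition}

The \emph{canonical coordinate} $z_i$ is determined up to rotation. Removing the discs $\{t>t_*\}$ leaves a hyperbolic surface with cusps, interior cone points and geodesic boundary. Conversely every such surface of finite area gives a structure: graft a half-infinite flat cylinder to each boundary and continue $\rho^{-1}$ analytically into the cylinder, as in \cite{HJ,Fi}. The reciprocal $\rho^{-1}$ is smooth on $R$, although it vanishes on a sequence of circles in each cylinder.

Existence and uniqueness on a given $R$ are known in two ranges. If all $\tau_i\le0$, there is exactly one structure of type $\tau$ provided $\sum\sqrt{-\tau_i}<2g-2+n$, \cite{He,Tr}. If all $\tau_i\ge0$, there is always exactly one. Indeed G.~Mondello showed that grafting is a homeomorphism onto $\mathcal T$ from the Teichm\"uller space $\mathcal T(b)$ of surfaces with boundary lengths $b_i\ge0$, \cite[Theorem 5.4]{Mo}. Our main formulas are local and also apply to mixed types.

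Write $\varphi=\log\rho$, $dA=\rho\,d^2z$ and $D=4\rho^{-1}\partial\bar\partial$. The curvature equation is $\varphi_{z\bar z}=\rho/2$. It implies that
\[
T=\varphi_{zz}-\tfrac12\varphi_z^2
\]
is a holomorphic projective connection on $R$. In an end, consider a second structure with parameter $\tilde\tau$ and canonical coordinate $z\exp\eta(z)$. With primes on $\eta$ denoting $d/d\zeta$, its expressions in the coordinate $\zeta$ are
\begin{equation}\label{compare}
\rho^{-1}=\chi^2,\quad \chi=\frac{S_{\tilde\tau}(t-\Re\eta)}{|1-\eta'|},\qquad T=\frac{\tilde\tau}{2}(1-\eta')^2+\{\zeta-\eta,\zeta\},
\end{equation}
where braces denote the Schwarzian derivative.

\begin{lemma}\label{end}
For a variation of an end starting from $\eta=0$, let $h$ be the variation of $\Re\eta$. Then $h$ is harmonic on the disc and
\[
\dot\varphi=2(Ch-h_t)+\dot\tau Z,\qquad \dot T=\tfrac12\dot\tau-\tau\dot\eta'-\dot\eta'''.
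\]
The variation of $\log\|\partial/\partial z\|$ is the value $h_0$ of $h$ at the puncture.
\end{lemma}
{\bf Proof.} Differentiate (\ref{compare}) and the relation $\log\|\partial/\partial z\|=\Re\eta(0)$. \hfill$\square$

\medskip
For $\tau=0$, Wolpert's theorem states that the connection of the canonical norm vanishes on harmonic Beltrami differentials and that $c_1(\psi_j)=\frac43\omega_{TZ,j}$, where $\omega_{TZ,j}$ is the Takhtajan-Zograf (TZ) form, \cite[Theorem 5]{Wl}. We extend the theorem to every type in Theorem \ref{main}. The method is to treat $\tau$ as a variable on the same footing as the moduli.

\section{The matched solution}

A structure is deformed by solving the curvature equation on $\Sigma$ and matching the solution to the model ends. We show that the result is analytic in the moduli and the type, also where some $\tau_i$ changes sign. We then compute first variations and introduce the Weil-Petersson (WP) form.

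Fix a structure of type $\tau^0$ and a coordinate disc $V\subset\operatorname{int}\Sigma$. Choose smooth Beltrami differentials $\nu_\alpha$, compactly supported in $V$, which form a basis of the dual of $Q(R)$. For $\nu(s)=\sum s_\alpha\nu_\alpha$ the map $s\mapsto R^{\nu(s)}$ is a holomorphic chart of $\mathcal T$. The conformal structure off $V$ is constant, so $\partial/\partial z_j$ is a holomorphic frame for $\psi_j^{-1}$.

\begin{lemma}\label{family}
The given structure extends to a locally unique family of structures of type $\tau$ on $R^{\nu(s)}$, for $(s,\tau)$ near $(0,\tau^0)$. The metrics on $\Sigma$, the canonical coordinates and the canonical norms are real analytic in $(s,\tau)$.
\end{lemma}
{\bf Proof.} Let $\sigma_s=\rho|dz+\nu(s)d\bar z|^2$, with Laplacian $D_s$ and curvature $K_s$. The unknowns are a real function $u$ in the Sobolev space $H^3(\Sigma)$, and holomorphic functions $\eta_i$ on $U_i$ with boundary values in $H^{7/2}$ and $\Im\eta_i(0)=0$. We require
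\[
D_su-2K_s-2e^u=0\quad\mbox{on }\Sigma,
\]
which says that $e^u\sigma_s$ has curvature $-1$. Along $\partial U_i$ we require the logarithmic density of $e^u\sigma_s$, and its $t$-derivative, to agree with those given by (\ref{compare}) for $(\eta_i,\tau_i)$.

The three conditions define a real analytic map into $H^1(\Sigma)\times H^{5/2}(\partial\Sigma)\times H^{3/2}(\partial\Sigma)$. By Lemma \ref{end} its derivative in $(u,\eta)$ at the given structure is the operator of Lemma \ref{linear} below, which is invertible. The implicit function theorem gives a locally unique analytic solution. The two metrics have the same Cauchy data on $\partial U_i$. They therefore join to a weak solution of the curvature equation, which is smooth by elliptic regularity. For small $\eta_i$ the function $z_i\exp\eta_i$ is univalent and is the new canonical coordinate. \hfill$\square$

\medskip
On $V$ we use as fiber coordinate a solution $w^s$ of the Beltrami equation, holomorphic in $s$, with $w^0=z$, \cite{AB}. Elsewhere we use coordinates independent of $s$. Parameter derivatives are taken with the fiber coordinate fixed. The transition functions are holomorphic in $s$ and independent of $\tau$. Hence
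\[
F_j=\partial_{\tau_j}\varphi,\qquad Q_j=\partial_{\tau_j}T=(F_j)_{zz}-\varphi_z(F_j)_z,\qquad \phi_\alpha=\partial_{\bar s_\alpha}T
\]
are globally defined. The function $F_j$ satisfies $DF_j=2F_j$. By Lemma \ref{end}, $\phi_\alpha\in Q(R)$, while $Q_j$ is a quadratic differential with leading term $dz^2/2z^2$ at $p_j$ and at most simple poles at the other punctures.

The pairing of $\partial_\alpha=\partial/\partial s_\alpha$ with a quadratic differential is
\begin{equation}\label{pair}
(\partial_\alpha,q)=\int_V\nu_\alpha\,q(w^s)\,(w^s_z)^2\,d^2z .
\end{equation}
The pairing commutes with $\partial_{\bar s_\beta}$ and $\partial_{\tau_j}$. We define the \emph{WP form of type $\tau$} by
\[
\omega_\tau=\frac i2\sum G_{\alpha\bar\beta}\,ds_\alpha\wedge d\bar s_\beta,\qquad G_{\alpha\bar\beta}=-2(\partial_\alpha,\phi_\beta).
\]
The name is justified by Lemmas \ref{WP} and \ref{twist}. Any member of the family can serve as base point, so it suffices to compute at $s=0$.

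Fix $\alpha$, and write $\nu=\nu_\alpha$ and $\varphi_s=\partial_\alpha\varphi$. Let $v=\partial_\alpha w^s$ on $V$ and $v=0$ in the other charts, so that $v_{\bar z}=\nu$.

\begin{lemma}\label{first}
The function $u=\varphi_s+v\varphi_z+v_z$ and the vector field $W=v+2\rho^{-1}\varphi_{s\bar z}$ are globally defined. With $\mu_\alpha=-2\rho^{-1}\overline{\phi_\alpha}$ they satisfy
\begin{equation}\label{firsteq}
u_{z\bar z}-\tfrac12\rho u=(\nu_z+\varphi_z\nu)_z,\qquad \nu=\mu_\alpha+W_{\bar z}.
\end{equation}
\end{lemma}
{\bf Proof.} On $V$ the function $u$ is $\partial_\alpha\big(\varphi(w^s)+\log|w^s_z|^2\big)$. Off the support of the deformation this is the variation of $\varphi$ in a fixed coordinate, so $u$ is global. We have
\[
u_{\bar z}=\varphi_{s\bar z}+\tfrac12\rho v+\nu_z+\varphi_z\nu .
\]
Thus $W=2\rho^{-1}(u_{\bar z}-\nu_z-\varphi_z\nu)$ is global. Differentiating the display in $z$ and using $\varphi_{sz\bar z}=\frac12\rho\varphi_s$ gives the first equation. The second follows from $(\rho^{-1}\varphi_{s\bar z})_{\bar z}=\rho^{-1}\partial_\alpha\bar T=\rho^{-1}\overline{\phi_\alpha}$. \hfill$\square$

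\medskip
For cusps the relation between $\bar\partial T$ and harmonic Beltrami differentials goes back to P.~Zograf and L.~Takhtajan, \cite{ZT}. The field $W$ is the horizontal lift used in \cite{ST}. For any type we call $\mathcal H(R)=\{\rho^{-1}\bar q\mid q\in Q(R)\}$ the space of \emph{harmonic} Beltrami differentials.

Large cone angles require a convention for integrals. Call $\tau$ \emph{nonresonant} if no cone angle is a positive multiple of $2\pi$. At the base point, every derivative of the function $\chi$ of (\ref{compare}), in $\zeta$, $\bar\zeta$ and the parameters, is a finite sum of terms $A\bar B\,t^mS$ and $A\bar B\,t^mS'$. Here $A$ and $B$ are holomorphic on the disc. Call a finite sum of products of two such terms \emph{tame}. Examples are $\rho^{-1}$, the function
\[
\rho^{-1}\varphi_{x\bar\zeta}=2(\chi_x\chi_{\bar\zeta}-\chi\chi_{x\bar\zeta})
\]
for any parameter $x$, and all their derivatives. In particular $\rho^{-1}F_j=-\partial_{\tau_j}\rho^{-1}$ is tame.

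Multiply a tame function by $z$ or $\bar z$ and take the mean over a circle. The result is a series of terms $t^me^{-2kt}$ and $t^me^{(-2k\pm2i\sqrt{\tau_i})t}$, with $k\ge1$ and $m$ bounded. For nonresonant $\tau$ each term grows or decays exponentially. Consequently the integral of such a density over the surface truncated at $t=L$ is a constant, plus finitely many exponentially growing terms, plus $o(1)$. We write $\int_R$ for the constant, the Hadamard finite part. If all cone angles are below $2\pi$, there are no growing terms and $\int_R$ is the limit. The boundary terms in Stokes' formula have no constant part, so
\begin{equation}\label{stokes}
\int_R q\,Y_{\bar z}\,d^2z=0
\end{equation}
for $q\in Q(R)$ and every smooth vector field $Y$ that is tame in the ends.

\begin{lemma}\label{WP}
The form $\omega_\tau$ is real, closed, and real analytic in $(s,\tau)$. For nonresonant $\tau$ the map $\partial_\alpha\mapsto\mu_\alpha$ is an isomorphism onto $\mathcal H(R)$, and
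\[
(\partial_\alpha,q)=\int_R\mu_\alpha q\,d^2z\quad(q\in Q(R)),\qquad G_{\alpha\bar\beta}=\int_R\mu_\alpha\overline{\mu_\beta}\,dA .
\]
If all cone angles are below $2\pi$, then $\omega_\tau$ is K\"ahler, with cometric $\int_R|q|^2\rho^{-1}d^2z$.
\end{lemma}
{\bf Proof.} The first formula follows from (\ref{firsteq}) and (\ref{stokes}). It shows that the map is injective, hence bijective. Taking $q=-2\phi_\beta$ gives the second formula. Thus $G$ is Hermitian for nonresonant $\tau$, and by continuity for all $\tau$. By (\ref{pair}), $G_{\alpha\bar\beta}$ is the $\bar s_\beta$-derivative of a function independent of $\beta$. So $\bar\partial\omega_\tau=0$, and $d\omega_\tau=0$ by reality. For angles below $2\pi$ the integral of $|q|^2\rho^{-1}$ converges and is positive. \hfill$\square$

\section{The canonical curvature}

We now compute the connection and Chern form of the canonical norm for an arbitrary type. The $\tau_j$-derivative of $T$ gives the connection, and the $\tau_j$-derivative of $\omega_\tau$ gives the curvature.

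For nonresonant $\tau$ define
\[
E_j=\frac{3}{4\pi^2}F_j,\qquad \omega_{TZ,j}=\frac i2\sum\Big(\int_R\mu_\alpha\overline{\mu_\beta}\,E_j\,dA\Big)ds_\alpha\wedge d\bar s_\beta .
\]
Suppose that $\tau=0$, and put $y=t/2\pi$. By Lemma \ref{end}, $E_j=y^2+o(1)$ at $p_j$, and $E_j=o(1)$ at the other cusps. Since $DE_j=2E_j$, the maximum principle identifies $E_j$ with the Eisenstein series for $p_j$ at the value $2$. Thus $\omega_{TZ,j}$ is then the form introduced in \cite{TZ}.

\begin{theorem}\label{main}
For a hyperbolic structure of any type $\tau\in\mathbb R^n$, the canonical norm at $p_j$ has Hermitian connection
\begin{equation}\label{conn}
\partial_\alpha\log\|\partial/\partial z_j\|^2_{j,\tau}=-\frac2\pi(\partial_\alpha,Q_j)
\end{equation}
and Chern form
\begin{equation}\label{chern}
c_1(\psi_j,\|\ \|_{j,\tau})=\frac1{\pi^2}\frac{\partial\omega_\tau}{\partial\tau_j}.
\end{equation}
For nonresonant $\tau$ the connection vanishes on $\mathcal H(R)$, in the sense that $\int_R\mu Q_j\,d^2z=0$ for $\mu\in\mathcal H(R)$, and
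\begin{equation}\label{TZ}
c_1(\psi_j,\|\ \|_{j,\tau})=\frac43\,\omega_{TZ,j}.
\end{equation}
\end{theorem}
{\bf Proof.} Write $F=F_j$ and let $u$ be as in Lemma \ref{first}. Green's formula on $\Sigma$ and (\ref{firsteq}) give
\[
\frac14\sum_i\int_{\partial U_i}(Fu_t-uF_t)\,d\vartheta=\int_VF(\nu_z+\varphi_z\nu)_z\,d^2z=\int_V\nu\,(F_{zz}-\varphi_zF_z)\,d^2z .
\]
The right side is $(\partial_\alpha,Q_j)$. On $U_i$, Lemma \ref{end} gives
\[
u=2(Ch-h_t),\qquad F=2(C\hat h-\hat h_t)+\delta_{ij}Z,
\]
with $h$ and $\hat h$ harmonic. The Fourier modes $k$ and $-k$ of $Ch-h_t$ and $C\hat h-\hat h_t$ are all multiples of the one radial function $(C+|k|)e^{-|k|t}$. Their Wronskians vanish, and only the term with $Z$ remains. By (\ref{wr}) the left side is $\pi h_0(ZC'-CZ')=-\pi h_0$, with $h_0$ taken at $p_j$. Since $2h_0=\partial_\alpha\log\|\partial/\partial z_j\|^2$, this proves (\ref{conn}).

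Formula (\ref{conn}) holds throughout the family. We differentiate it and interchange $\partial_{\bar s_\beta}$ with $\partial_{\tau_j}$, which Lemma \ref{family} permits:
\[
\partial_{\bar s_\beta}\partial_\alpha\log\|\partial/\partial z_j\|^2=-\frac2\pi(\partial_\alpha,\partial_{\tau_j}\phi_\beta)=\frac1\pi\,\partial_{\tau_j}G_{\alpha\bar\beta}.
\]
The Chern form of $\psi_j$ is $\frac{i}{2\pi}\partial\bar\partial\log\|\partial/\partial z_j\|^2$, so (\ref{chern}) follows.

Now let $\tau$ be nonresonant. We have $\rho^{-1}\overline{Q_j}=(\rho^{-1}F_{\bar z})_{\bar z}$. By (\ref{stokes}), $Q_j$ pairs to zero with $\mathcal H(R)$.

Finally write a dot for $\partial_{\tau_j}$. Since $\nu$ is independent of $\tau$, (\ref{firsteq}) gives $\dot\mu_\alpha=-\dot W_{\bar z}$. So $\int_R\dot\mu_\alpha\phi_\beta\,d^2z=0$ by (\ref{stokes}). Substitute $\dot\mu_\alpha=-2\rho^{-1}(\overline{\dot\phi_\alpha}-F\overline{\phi_\alpha})$, conjugate, and exchange the indices. The result is
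\[
\int_R\overline{\phi_\alpha}\,\dot\phi_\beta\,\rho^{-1}d^2z=\int_R\overline{\phi_\alpha}\,\phi_\beta\,F\rho^{-1}d^2z .
\]
Since $\dot\phi_\beta\in Q(R)$, Lemma \ref{WP} gives
\[
\dot G_{\alpha\bar\beta}=-2\int_R\mu_\alpha\dot\phi_\beta\,d^2z=\int_R\mu_\alpha\overline{\mu_\beta}\,F\,dA .
\]
With (\ref{chern}) this is (\ref{TZ}). \hfill$\square$

\medskip
The case $\tau=0$ is Wolpert's theorem, and our use of Green's formula follows \cite{TZ,Wl}. J.~Park, Takhtajan and L.-P.~Teo treated the cusp formula by means of potentials, \cite{PTT}. Takhtajan and Zograf extended the theory to the orbifold angles $2\pi/m$, \cite{TZorb}. G.~Schumacher and S.~Trapani constructed the WP K\"ahler form for angles below $2\pi$ and studied its monotonicity in the angles, \cite{ST}. For arbitrary cone angles H.~Tan, X.~Wang and Y.~Zhang determined the signature and volumes of the WP form defined by holonomy, and differentiated the form in an angle along its kernel, \cite{TWZ}.

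On the sphere, (\ref{chern}) is suggested by Liouville theory. There the derivatives of the classical action in the punctures are accessory parameters, and those in the weights are logarithms of mapping radii; see \cite{ZZ}, and \cite{HJ,Fi} for geodesic boundaries. We know of no earlier proof of the theorem for bordered surfaces of arbitrary genus or for mixed types, nor of (\ref{TZ}) beyond angle $2\pi$.

\section{The sign of the curvature}

For cusps the Chern form is K\"ahler. One would like this to hold for every type, but it does not. The next result gives the exact uniform threshold for cone angles and bounds the threshold for boundary lengths.

\begin{theorem}\label{sign}
\begin{enumerate}
\item If all ends are cusps or cones of angle below $2\pi$, then each $c_1(\psi_j,\|\ \|_{j,\tau})$ is a K\"ahler form on $\mathcal T$.
\item The same holds, for every $g$ and $n$, if all ends are cusps or boundaries of length at most $1$.
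\item Let $j<n$, and let $\tau_1,\dots,\tau_{n-1}\le0$ satisfy $\sum_{i<n}\sqrt{-\tau_i}<2g-3+n$. At any given point of $\mathcal T$, the form $c_1(\psi_j,\|\ \|_{j,\tau})$ has a negative direction once the angle at $p_n$ is slightly larger than $2\pi$.
\item For all large $N$ there is a sphere with two cusps and $N$ boundaries of length $4$ at which the Chern form for a cusp has a negative direction.
\end{enumerate}
\end{theorem}
{\bf Proof.} For nonresonant types, (\ref{TZ}) reduces the question to the sign of
\begin{equation}\label{form}
\int_R|q|^2\rho^{-1}F_j\,d^2z,\qquad 0\ne q\in Q(R).
\end{equation}

\emph{Part 1.} Suppose that all $\tau_i\le0$. By Lemma \ref{end}, $F_j$ tends to $+\infty$ at $p_j$ and is bounded at the other punctures. Since $DF_j=2F_j$, the function $\min(F_j,0)$ is bounded and superharmonic on $R$. It extends to $X$, so it is constant, and it vanishes near $p_j$. The strong maximum principle now gives $F_j>0$. For angles below $2\pi$ the integral (\ref{form}) converges and is therefore positive.

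\emph{Part 2} is Lemma \ref{short} below.

\emph{Part 3.} We use the derivative along the kernel, as in \cite{TWZ}. Let $\xi$ be the tangent vector that moves $p_n$ with unit speed in a coordinate $z$, the curve and the other points being fixed. For $\tau_n=-1$ the metric is smooth at $p_n$ and independent of its position. Hence $G(\xi,\xi)=0$, and $\|\partial/\partial z\|^2_{n,\tau}=\rho(p_n)/4$. By (\ref{chern}),
\[
\partial_{\tau_n}G(\xi,\xi)=\pi\varphi_{z\bar z}(p_n)=\tfrac\pi2\rho(p_n)\qquad\mbox{at }\tau_n=-1 .
\]
These relations hold for nearby $\tau_j\le0$. By analyticity
\[
\partial_{\tau_j}G(\xi,\xi)=\tfrac\pi2(1+\tau_n)\,(\rho F_j)(p_n)+O\big((1+\tau_n)^2\big).
\]
We have $F_j(p_n)>0$ by the argument of Part 1, applied with $p_n$ filled in. So the expression is negative for $\tau_n$ slightly below $-1$.

\emph{Part 4.} Consider $\mathbb C-\{0,1\}$, with coordinate $w$, a cusp at $0$, parameter $\lambda_1^2$ at $\infty$ and parameter $\lambda_2^2>0$ at $1$. Let $\Psi=\Gamma'/\Gamma$ and $f(x)=\Re\Psi(\frac12+\frac{ix}2)$. The norm at $0$ is
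\begin{equation}\label{pants}
\log\|\partial/\partial w\|=f(\lambda_2+\lambda_1)+f(\lambda_2-\lambda_1)-2\Psi(1).
\end{equation}
Formulas of this kind are known, \cite{HJ,Fi}; we recall the derivation. The double poles determine $T$, and $y''+\frac12Ty=0$ is a hypergeometric equation. For $a_\pm=\frac12(1\pm i\lambda_1-i\lambda_2)$, its Frobenius solutions at $1$ are
\[
y=w^{1/2}(1-w)^{(a_++a_-)/2}\,{}_2F_1(a_+,a_-;a_++a_-;1-w)
\]
and the solution with conjugate parameters. In the canonical coordinate at $1$ these are multiples of $z^{(1\mp i\lambda_2)/2}$. By (\ref{model}) and analytic continuation, $\rho^{-1}=\chi^2$ on $0<w<1$, where $\chi=\Im(\kappa y^2)$ for a constant $\kappa$. By Gauss's formula, $y$ is a multiple of $w^{1/2}(\log w+A+O(w\log w))$ near $0$, with $A=\Psi(a_+)+\Psi(a_-)-2\Psi(1)$. At the cusp
\[
\pm\chi=w\big(\log w+\log\|\partial/\partial w\|+o(1)\big).
\]
Comparing the coefficients of the powers of $\log w$ gives $\log\|\partial/\partial w\|=\Im(A^2)/(2\Im A)=\Re A$, which is (\ref{pants}).

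Take $\lambda_1=0$ and $\lambda_2=2/\pi$, so that the boundary has length $4$. The derivative of (\ref{pants}) in $\lambda_1^2$ is
\[
h_0=f''(\lambda_2)=\sum_{m=1,3,5,\dots}\frac{4m(m^2-3\lambda_2^2)}{(m^2+\lambda_2^2)^3}.
\]
The first term is less than $-0.31$. The others sum to at most $4\sum_{m=3,5,\dots}m^{-3}<0.21$. Thus $h_0<0$. By Lemma \ref{end}, in the cusp at $0$,
\[
S^2F_\infty=2h_0t+O(t^2e^{-t}).
\]

Now lift the structure by $w=x^N$. The cover has cusps at $0$ and $\infty$, and $N$ boundaries of length $4$. Lifting multiplies the parameter at $\infty$ by $N^2$, so the function $F_\infty$ of the cover is $N^{-2}$ times the lift of $F_\infty$. For $q=x(x^N-1)^{-1}(dx/x)^2$ the integral (\ref{form}) is a positive multiple of
\[
\int_{\mathbb C}\frac{|w|^{2/N}}{|w-1|^2|w|^4}\,\rho^{-1}F_\infty\,d^2w .
\]
As $N\to\infty$, the cusp at $0$ contributes $(1+o(1))\,2\pi\int_0^\infty2h_0te^{-2t/N}dt\sim\pi h_0N^2$. The rest stays bounded. The integral is therefore negative for large $N$. \hfill$\square$

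\medskip
The best constant in Part 2 lies between $1$ and $4$. We have not determined it.

\section{Applications}

We apply the formulas to Mirzakhani's description of the WP form and to the curvature of the TZ metric.

Mirzakhani used symplectic reduction to show that the class of the WP form for boundary lengths $b$ is the class for cusps plus $\sum b_j^2\psi_j/4$, in the present normalization, \cite{Mi}. Wolpert discussed a local version in \cite{Wl}, together with the pointwise expansion to order $b^2$ that he obtained with K.~Obitsu for pinching families, \cite{OW}. Theorem \ref{main} gives an exact identity of forms. For $\tau_j=(b_j/2\pi)^2$ define the mean norm by
\[
\log\|\ \|_{j,b}^{av}=\int_0^1\log\|\ \|_{j,x\tau}\,dx .
\]

\begin{corollary}
For every $b\in[0,\infty)^n$, grafting identifies the WP symplectic form of $\mathcal T(b)$ with the K\"ahler form $\omega_\tau$ on $\mathcal T$. There is a pointwise identity
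\[
\omega_\tau=\omega_0+\sum_j\frac{b_j^2}{4}\,c_1(\psi_j,\|\ \|^{av}_{j,b}).
\]
For $b\ne0$ the sum on the right is itself a K\"ahler form.
\end{corollary}
{\bf Proof.} The first statement combines Lemma \ref{WP} with Lemma \ref{twist} below. The identity is the integral of (\ref{chern}) along the segment from $0$ to $\tau$.

Let $\sigma$ be the grafted metric, equal to $\rho$ on the bordered surface and flat on the cylinders. Let $\rho_0$ be the metric of type $0$. The function $u=\log(\rho_0/\sigma)$ is locally $C^{1,1}$ and satisfies $u_{z\bar z}\ge\frac12(\rho_0-\sigma)$. It tends to $0$ at cusps and to $-\infty$ in the cylinders. So $\max(u,0)$ is bounded and subharmonic, and hence zero. On a cylinder $\rho^{-1}=S^2\le\tau_i^{-1}=\sigma^{-1}$, with strict inequality almost everywhere. Thus $\int|q|^2\rho^{-1}<\int|q|^2\rho_0^{-1}$ for $q\ne0$. By Lemma \ref{WP}, $\omega_\tau>\omega_0$. \hfill$\square$

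\medskip
So positivity survives in the mean for all lengths, in spite of Theorem \ref{sign}. The identity also holds for all admissible cone angles, with $-\theta_j^2$ in place of $b_j^2$. All the forms descend to moduli space; we make no claim at the Deligne-Mumford boundary. A different approach to K\"ahler structures for bordered surfaces appears in \cite{KS}, and computations from Liouville theory appear in \cite{CHMN}.

We return to cusps. Obitsu has asked whether the TZ metric, like the WP metric, is negatively curved; see \cite{Ob}. Teo identified the TZ metric for a cyclic parabolic group with the Velling-Kirillov metric, and proposed the identification as a way to study the curvature, \cite{Teo}. We follow this suggestion by approximating the cyclic group with surfaces of large genus. The answer to the question is no.

\begin{theorem}
Let $\tau=0$. For each $n\ge1$ and all sufficiently large $g$, the TZ metric $\sum_j\omega_{TZ,j}$ on $\mathcal T_{g,n}$ has positive holomorphic sectional curvature at some tangent vector. So does each $\omega_{TZ,j}$.
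\end{theorem}
{\bf Proof.} We begin with a potential, compare \cite{PTT,Teo}. The inverse of the canonical coordinate at $p_j$ extends to a covering $\mathbb D-\{0\}\to R$, where $\mathbb D$ is the unit disc. Let $\mu(s)$ be a holomorphic family of Beltrami differentials vanishing near the punctures. Lift $\mu(s)$ to $\mathbb D$ and extend it by zero. Let $f^s$ solve the Beltrami equation, with $f^s(0)=0$ and $f^s=z+O(1)$ at infinity.

The domain $f^s(\mathbb D)-\{0\}$ is the corresponding cover of $R^{\mu(s)}$. The canonical coordinate is therefore the Riemann map of $f^s(\mathbb D)$. Since $f^s_z(0)$ is holomorphic in $s$, the coordinate $f^s$ gives a holomorphic frame at $p_j$. Its norm is $1/r_j(s)$, where $r_j(s)$ is the conformal radius of $f^s(\mathbb D)$ at $0$. By (\ref{TZ}), $-\log r_j$ is a potential for a fixed positive multiple of the pullback of $\omega_{TZ,j}$.

Next consider the model maps
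\[
z\mapsto z+\kappa(|z|)(s+s^2/z),
\]
where $\kappa$ is smooth, $0$ on $[0,\frac13]$ and $1$ on $[\frac23,\infty)$. For small $s$ they are quasiconformal. Their Beltrami coefficients $m_s$ are holomorphic in $s$, bounded by $\frac12$, and supported in $\frac13\le|z|\le\frac23$. The image of $\mathbb D$ is an ellipse centered at $s$. Let $K(s)$ be minus the logarithm of its conformal radius at $0$. Then $K$ is smooth and depends only on $|s|$.

For real $s$ let $\Phi$ be the normalized Riemann map of the centered ellipse, with boundary $w=z+s^2/z$, $|z|=1$. On the boundary, with $z=e^{i\vartheta}$,
\[
\log|w|=s^2\cos2\vartheta-\tfrac12s^4\cos4\vartheta+O(s^6),\qquad \Re w^2=\cos2\vartheta+2s^2+O(s^4).
\]
The real part of $\log(\Phi/w)$ has boundary values $-\log|w|$. By the maximum principle, on compact subsets,
\[
\log(\Phi/w)=2s^4-s^2w^2+\tfrac12s^4w^4+O(s^6).
\]
Hence $\log|\Phi'(-s)|=-s^4+O(s^6)$ and $|\Phi(-s)|^2=s^2+O(s^6)$. Therefore
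\begin{equation}\label{K}
K(s)=\log\frac{|\Phi'(-s)|}{1-|\Phi(-s)|^2}=|s|^2-\tfrac12|s|^4+O(|s|^6).
\end{equation}

We now choose the surfaces. Assign $\lfloor g/n\rfloor$ handles to each puncture, and draw two loops from the puncture through each of its handles. Complete these arcs to an ideal triangulation. Gluing ideal triangles without shear gives a complete surface $R_g$. It has disjoint embedded horoballs whose areas are the valences of the punctures, which are at least $4\lfloor g/n\rfloor$. So there are $c_g\to1$ for which the canonical discs $\{|z_j|<c_g\}$ are embedded and disjoint.

Let $\mu(s)$ be $m_s$ on the disc at $p_1$ and zero elsewhere. On $\{|z|<c_g\}$ its lift for $p_1$ is $m_s$, and its lifts for the other cusps vanish. All lifts are bounded by $\frac12$. As $g\to\infty$, the normalized solutions converge locally uniformly to the model map and to the identity, respectively. By Carath\'eodory's theorem and the compactness of normalized quasiconformal maps, $-\log r_1\to K$ and $-\log r_j\to0$ for $j\neq1$, pointwise and boundedly.

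Let $K_g$ be $-\log r_1$ or $-\sum_j\log r_j$. Suppose that the corresponding metric has nonpositive holomorphic sectional curvature for infinitely many $g$. Curvature decreases on passing to a holomorphic curve, so $\log\Delta K_g$ is subharmonic for these $g$. Then $\Delta K_g$ is subharmonic. Passing to the limit in distributions gives $\Delta^2K\ge0$. But $\Delta^2K(0)=-32$ by (\ref{K}), a contradiction. \hfill$\square$

\section{The WP symplectic form}

We check that $\omega_\tau$ is the customary symplectic form for bordered surfaces, with the normalization of \cite{Wl}.

In Fenchel-Nielsen coordinates on $\mathcal T(b)$, that form is one half the sum of the products $d(\mbox{length})\wedge d(\mbox{twist})$. It is independent of the pants decomposition. For each interior simple closed geodesic $\gamma$, with length $\ell$ and unit twist field $\mathbf t_\gamma$, it satisfies the duality $d\ell=2\omega(\ ,\mathbf t_\gamma)$. The twist fields span each tangent space; see \cite{WlFN,Mo}.

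\begin{lemma}\label{twist}
For $\tau_j=(b_j/2\pi)^2$, grafting is a diffeomorphism from $\mathcal T(b)$ to $\mathcal T$ that carries the symplectic form to $\omega_\tau$.
\end{lemma}
{\bf Proof.} Choose $V$ away from $\gamma$. Near $\gamma$ the metric is the model (\ref{model}) with parameter $(\ell/2\pi)^2$. For nearby $s$ it is given by (\ref{compare}), with $\eta$ holomorphic on an annulus. The formula for $\dot T$ in Lemma \ref{end} still applies. It shows that the coefficient of $\phi_\beta$ has mean $\ell\,\partial_{\bar s_\beta}\ell/4\pi^2$ on each circle.

The twist by distance $\epsilon$ is realized by $\zeta\mapsto\zeta-2\pi i\epsilon\kappa(t)/\ell$, where $\kappa$ increases from $0$ to $1$ across the annulus. Here the sense of twisting is the one for which the duality holds at $b=0$, as the computation will show. The infinitesimal Beltrami differential is $-\pi i\kappa'/\ell$, and its pairing with $\phi_\beta$ is $-\frac i2\partial_{\bar s_\beta}\ell$. Thus $G(\mathbf t_\gamma,\partial_\beta)=i\,\partial_{\bar s_\beta}\ell$. On real vectors $\omega_\tau=-\Im G$, so $d\ell=2\omega_\tau(\ ,\mathbf t_\gamma)$.

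The inverse of grafting is smooth by Lemma \ref{family}, and it takes twist vectors to twist vectors. Since these span, its differential is bijective. The two forms have the same contraction with every twist vector, so they are equal. \hfill$\square$

\section{Estimates in the ends}

We prove the two lemmas deferred above. The first is a version, for all three kinds of end, of the infinitesimal rigidity of grafting due to K.~Scannell and M.~Wolf, \cite{SW,Mo}. Functions $h$ on $\partial\Sigma$ are extended harmonically to the discs $U_i$.

\begin{lemma}\label{linear}
The operator
\[
(u,h)\mapsto\big((D-2)u,\ \ u-2(Ch-h_t),\ \ u_t-2(Ch-h_t)_t\big)
\]
is an isomorphism from $H^3(\Sigma)\times H^{7/2}(\partial\Sigma)$ onto $H^1(\Sigma)\times H^{5/2}(\partial\Sigma)\times H^{3/2}(\partial\Sigma)$.
\end{lemma}
{\bf Proof.} On the Fourier mode $k$ we have $h_t=-|k|h$. Since $C(t_i)>0$, the map $h\mapsto Ch-h_t$ is an isomorphism from $H^{7/2}$ to $H^{5/2}$. By (\ref{wr}), $(Ch-h_t)_t=-M(Ch-h_t)$ on $\partial U_i$, where $M$ has the positive multiplier
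\[
|k|+\frac{1}{S^2(C+|k|)}.
\]
Eliminating $h$ leaves the problem $(D-2)u=f_1\in H^1$, $u_t+Mu=f_2\in H^{3/2}$. The direction $\partial_t$ points out of $\Sigma$. The associated form
\[
\int_\Sigma(|\nabla u|^2+2u^2)\,dA+\int_{\partial\Sigma}u\,Mu\,d\vartheta
\]
is bounded and coercive on $H^1(\Sigma)$, so there is a unique weak solution.

For regularity, subtract the solution with zero boundary values to arrange that $f_1=0$. The boundary values of $u$ then satisfy $(\Lambda+M)u\in H^{3/2}$, where $\Lambda$ is the Dirichlet-to-Neumann operator of $D-2$. The operator $\Lambda+M$ is elliptic of order one, with principal symbol $2|k|$. The boundary values therefore lie in $H^{5/2}$, and $u\in H^3(\Sigma)$. \hfill$\square$

\begin{lemma}\label{short}
If $0\le b_i\le1$ for all $i$, then the integral (\ref{form}) is positive.
\end{lemma}
{\bf Proof.} By the collar theorem, the horoballs of area $2$ and the boundary collars of width $\operatorname{arcsinh}(1/\sinh(b_i/2))$ are embedded and disjoint, \cite[Chapter 4]{Bu}. Since $\tan x\ge\sinh x$ for $0\le x<\pi/2$, the canonical discs $\{t>\pi\}$ are embedded and disjoint. Also $t_*\ge\pi^2>9$. Put $t_0=3.2$ and $F=F_j$. By Lemma \ref{end}, in the $i^{th}$ end and for $t>t_0$,
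\[
F(t,\cdot)=P_t*F(t_0,\cdot)+\delta_{ij}\tilde Z(t).
\]
Here convolution is with respect to $d\vartheta/2\pi$, and
\[
P_t=\sum_k\frac{C(t)+|k|}{C(t_0)+|k|}\,e^{-|k|(t-t_0)+ik\vartheta},\qquad \tilde Z=Z-\frac{Z(t_0)}{C(t_0)}\,C .
\]

For $t\le9$ the function $C$ decreases in $t$ and $\tau$, and $0<C\le1/t$. The function $S$ increases in $t$ and decreases in $\tau$. Evaluation at $b=1$ therefore gives
\[
C(t_0)>0.28,\quad C(7)>0.078,\quad C(9)>0.022,\quad S(t_0)>3,\quad S(6)^2>26 .
\]
For $t_0<t\le9$ we have $P_t\ge t_0C(t)-2/(e^{t-t_0}-1)$. By (\ref{wr}) we also have $\tilde Z=C\int_{t_0}^tC^{-2}\ge C\,(t^3-t_0^3)/3$. It follows that $P_t$ and $\tilde Z$ are positive for $6\le t\le9$, and that
\begin{equation}\label{near}
S^2P_t\ge2.6,\qquad S^2\tilde Z\ge120\qquad(6\le t\le7).
\end{equation}
For all $t>0$ we have $|S|\le t$, $|S'|\le1$ and $|S^2Z|=2|S\,\partial_\tau S|\le t^4/3$. Hence for $t\ge9$,
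\begin{equation}\label{far}
|S^2P_t|\le\frac{t}{0.28}+\frac{2(t+t^2)}{e^{t-t_0}-1}\le4t,\qquad |S^2\tilde Z|\le\frac{t^4}3+14t\le\frac{t^4}2 .
\end{equation}

We claim that $F\ge0$ on the surface truncated at $t=6$. Otherwise its minimum $-m<0$ is attained on a circle $t=6$, because $DF=2F$. But $P_6$ is positive with mean $C(6)/C(t_0)<1$, and $\tilde Z(6)>0$. So $F>-m$ on that circle, a contradiction. The truncated surface thus contributes a nonnegative amount to (\ref{form}). Moreover $F(t_0,\cdot)\ge0$; let $\bar F_i$ be its mean in the $i^{th}$ end.

In that end write $q=\sum_{k\ge1}q_kz^k\,d\zeta^2$ and $I(t)=2\pi\sum|q_k|^2e^{-2kt}$. Then $I(t)\ge I(7)>0$ for $t\le7$, and $I(t)\le I(7)e^{-2(t-7)}$ for $t\ge7$. By (\ref{near}) and (\ref{far}), the region $t\ge6$ contributes at least
\[
I(7)\left[\bar F_i\Big(2.6-\int_9^\infty4te^{-2(t-7)}dt\Big)+\delta_{ij}\Big(120-\int_9^\infty\frac{t^4}{2}e^{-2(t-7)}dt\Big)\right].
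\]
The two integrals are less than $0.35$ and $40$, respectively. The contribution is nonnegative for every end and positive for the $j^{th}$. \hfill$\square$

\end{document}
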